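# A short proof of the Duflo–Kontsevich theorem for calculi of dg manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Stiénon and Xu proved that the HKR maps, twisted by the square root of the Todd class, identify the Cartan and Tamarkin–Tsygan calculi of a dg manifold. We give a proof that uses no formality theorem, no Fedosov resolution and no $L_\infty$-morphism. The cup and cap products are handled by a single identity for ordinary Lie algebras, which we prove with a matrix Beta integral. The bracket is recovered from the product after adding one odd coordinate.

## 1. Introduction

### The theorem

Let $(\mathcal M,Q)$ be a finite-dimensional dg manifold over $\mathbb K=\mathbb R$ or $\mathbb C$. Let $R$ be its algebra of functions, $T$ its vector fields, and $\mathcal D_+$ its differential operators that kill constants. Signs follow the Koszul rule, and $Q$ also denotes the Lie derivative along $Q$. Put $\mathfrak g=T[-1]$ and
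$$S=\bigoplus_p S^p_R\,\mathfrak g,\qquad \Omega=\operatorname{Hom}_R(S,R),\qquad U=\bigoplus_p(\mathcal D_+[-1])^{\otimes_R p},\qquad C=\operatorname{Hom}_R(U,R).$$
These are the polyvector fields, forms, polydifferential operators and polyjets. The differential is $Q$ on $S$ and $\partial=\delta+Q$ on $U$, where $\delta$ is the Hochschild differential. The duals $\Omega$ and $C$ are direct products over $p$ and carry the dual differentials. A Hochschild chain $f_0\otimes\dots\otimes f_p$ is the functional $E\mapsto\pm f_0E(f_1,\dots,f_p)$.

The cup product on $U$ is the tensor product. The contractions $i_a$ on $\Omega$ and $i_D$ on $C$ are the transposes of left multiplication by $a\in S$ and $D\in U$. Multiplication by a form $\omega$ is the transpose of the contraction $\iota_\omega$ on $S$. With the Schouten and Gerstenhaber brackets, the de Rham differential $d$ and Connes' operator $B$, we obtain the Cartan calculus $(H(S),H(\Omega))$ and the Tamarkin–Tsygan calculus $(H(U),H(C))$.

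The map $\mathrm{hkr}:S\to U$ is symmetrization. Its transpose is
$$\mathrm{hhkr}(f_0\otimes\dots\otimes f_p)=\tfrac1{p!}f_0\,df_1\cdots df_p .$$
The factor $1/p!$ is not displayed in [LSX]. With the usual wedge product it is needed already for $Q=0$. We use normalized Hochschild complexes, and §4.1 shows that the unnormalized ones give the same calculus.

A connection $\nabla$ on $T$ has the Atiyah cocycle $\mathrm{At}=[Q,\nabla]$, a $Q$-closed $\operatorname{End}(T)$-valued one-form of total degree zero. Changing $\nabla$ changes $\mathrm{At}$ by a $Q$-exact term.

**Theorem.** *Let $\chi\in1+u\mathbb K[[u]]$ satisfy $\chi(u)\chi(-u)=\frac{u/2}{\sinh(u/2)}$. Put*
$$\rho=\operatorname{Ber}\chi(\mathrm{At}),\qquad I=\mathrm{hkr}\circ\iota_\rho,\qquad J=\rho\wedge\mathrm{hhkr}.$$
*Then $I:H(S)\to H(U)$ and $J:H(C)\to H(\Omega)$ are bijective, and on cohomology:*

1. $I(ab)=Ia\cup Ib$;
2. $J\,i_{Ia}=i_a\,J$;
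3. $JB=dJ$;
4. $I[a,b]=[Ia,Ib]$.

In both calculi the Lie derivative is given by Cartan's formula, so (2) and (3) imply $JL_{Ia}=L_aJ$. Thus $(I,J^{-1})$ is an isomorphism of calculi. The choice $\chi(u)=(u/(1-e^{-u}))^{1/2}$ gives $\rho=\mathrm{Td}^{1/2}$, and this case is the main theorem of [LSX].

### Previous results

The multiplicative statement goes back to Duflo for Lie algebras and to Kontsevich [K] for complex manifolds. It was conjectured for dg manifolds in [Sh]. For smooth varieties and Lie algebroids, the Gerstenhaber isomorphism is due to Calaque–Van den Bergh [CV] and the precalculus isomorphism to Calaque–Rossi–Van den Bergh [CRV]. The freedom in $\chi$ appears for varieties in [DRW].

For dg manifolds, the Gerstenhaber part was announced in [LSX18]. The only proof of the full theorem that I know is in [LSX]. It uses:

- the formality morphisms of Kontsevich and Shoikhet;
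- the three theorems asserting their compatibility with cup products, cap products and $B$;
- the evaluation of wheel weights;
- globalization by Fedosov dg Lie algebroids and homotopy transfer.

### What is new

The new contribution is a proof that needs none of these inputs. It does not assume Duflo's theorem or the Kashiwara–Vergne theorem either. Beyond textbook material, it uses only the standard homotopies that make Hochschild theory a calculus, recalled in §5.1. The chain-level formality theorem that [LSX] prove as a stepping stone is neither used nor reproved.

Several ideas are borrowed. Proving Duflo's theorem by a change of variables is the method of Kashiwara–Vergne [KV]. Alekseev–Enriquez–Torossian [AET] obtained such a change of variables, with a Gamma-function Jacobian, from the associator equations. We compute the Jacobian directly by a difference equation, in the spirit of Loeser–Sabbah [LS]. Viewing $T[-1]$ as a Lie algebra with enveloping algebra $U$ follows [Ka, K, Ra, RW, CCN]. The Batalin–Vilkovisky argument in §5.1 follows [Gi].

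We may complexify, so from now on $\mathbb K=\mathbb C$.

## 2. Duflo's identity over a commutative ring

Nothing is graded in this section. Let $k$ be a commutative $\mathbb C$-algebra, and let $\mathfrak h$ be a Lie algebra that is free of finite rank over $k$. Regard $S\mathfrak h$ as the distributions supported at $0$, dual to formal functions on $\mathfrak h$. "Invariant" means annihilated by $\mathfrak h$. Given $a,b\in S\mathfrak h$, write $\langle\psi\rangle$ for the value of $a\otimes b$ on a formal function $\psi(x,y)$.

Let $\star$ be the product of the enveloping algebra, transported to $S\mathfrak h$ by symmetrization, and put $Z(x,y)=\log(e^xe^y)$. Symmetrization sends $e^x$ to $e^x$, so for a formal function $\phi$ on $\mathfrak h$,
$$\phi(ab)=\langle\phi(x+y)\rangle,\qquad \phi(a\star b)=\langle\phi(Z(x,y))\rangle .$$
Call $(a,b,\phi)$ *admissible* if $a$ is invariant and at least one of $b,\phi$ is invariant.

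**Proposition 1.** *Let $q\in 1+u\mathbb C[[u]]$ satisfy $q(u)q(-u)=\frac{\sinh(u/2)}{u/2}$, and put $\rho(x)=\det q(\operatorname{ad}x)$. For every admissible triple,*
$$\phi(\iota_\rho a\star\iota_\rho b)=\phi(\iota_\rho(ab)).$$
*Equivalently,*
$$\langle\rho(x)\rho(y)\,\phi(Z(x,y))\rangle=\langle(\rho\phi)(x+y)\rangle.\tag{2.1}$$

### 2.1. A change of variables

Consider the following equation with values in $\mathbb C\langle\!\langle x,y\rangle\!\rangle$:
$$\frac{dH}{dz}=H\Big(\frac xz+\frac y{z-1}\Big).$$
Frobenius' method gives unique solutions
$$H_0=z^xP_0(z),\qquad H_1=(1-z)^yP_1(z),\qquad H_\infty=z^{x+y}P_\infty(z),$$
where $P_j$ is holomorphic near $j$ and $P_j(j)=1$. By uniqueness they are group-like. When $x,y$ are replaced by small complex matrices, the series converge to the corresponding matrix solutions, which depend holomorphically on the matrices.

On $(0,1)$ we have $H_0=\Phi H_1$ for a constant group-like $\Phi$. The Lie series $\log\Phi$ has no linear term, because $H_0=H_1$ when $x$ and $y$ commute. In particular $\det\Phi=1$ on matrices. Put
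$$x'=\Phi^{-1}x\,\Phi,\qquad g(u)=\prod_{m\ge1}\Big(1+\frac um\Big)e^{-u/m},\qquad G(x)=\det g(\operatorname{ad}x).$$

**Lemma 2.** *(a) For $\kappa=\pm2\pi i$, the product $e^{\kappa x'}e^{\kappa y}$ is conjugate to $e^{\kappa(x+y)}$ by a group-like element.*

*(b) As formal functions on $\mathfrak h\times\mathfrak h$,*
$$\det\frac{\partial x'}{\partial x}=\frac{G(x+y)}{G(x)G(y)}.$$

*Proof.* (a) The monodromies of $H_1$ around $0$ and $1$ are $e^{2\pi ix'}$ and $e^{2\pi iy}$. Their product in a suitable order is the monodromy around a large circle. Comparison with $H_\infty$ shows that this is conjugate to $e^{2\pi i(x+y)}$. The two orders give conjugate products. Taking inverses gives the other sign of $\kappa$.

(b) *Step 1: the derivative.* Let a dot denote the derivative with respect to $x$ in a direction $\alpha$. The equation gives
$$\frac d{dz}(\dot H_jH_j^{-1})=\frac{H_j\,\alpha\, H_j^{-1}}z,$$
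and the same formula holds with $N=z^x$ in place of $H_j$.

The difference $\dot H_0H_0^{-1}-\dot NN^{-1}$ tends to $0$ as $z\to0$. As $z\to1$ it tends to $\dot\Phi\Phi^{-1}$, since $\dot H_1H_1^{-1}\to0$ and $\dot N\to0$. Hence
$$\dot\Phi\Phi^{-1}=\int_0^1\big(H_0\,\alpha\, H_0^{-1}-z^x\alpha z^{-x}\big)\frac{dz}z .$$
The derivative of $x'$ is $\Phi^{-1}\big(\alpha+[x,\dot\Phi\Phi^{-1}]\big)\Phi$. Its determinant is therefore $\det W(\operatorname{ad}x,\operatorname{ad}y)$, where
$$W(X,Y)=1+X\int_0^1\big(H_0(z;X,Y)-z^X\big)\frac{dz}z .$$

*Step 2: the determinant.* We claim that, for small complex matrices $X,Y$,
$$\det W=\prod_{m\ge1}\frac{\det(1+(X+Y)/m)}{\det(1+X/m)\,\det(1+Y/m)} .\tag{2.2}$$
This is then an identity of power series in the matrix entries, and substituting $\operatorname{ad}x,\operatorname{ad}y$ proves (b).

Both sides of (2.2) are holomorphic near $0$. We may therefore assume that $\|Y\|<1/4$ and that the eigenvalues of $X$ have positive real part. Then $W=XM_0$, where
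$$M_n=\int_0^1H_0(z)\,z^{n-1}dz .$$
Integrating the derivative of $H_0(z)z^n(1-z)$ over $(0,1)$ gives
$$M_n(X+n)=M_{n+1}(X+Y+n+1).$$
Consequently
$$\det W=\det\big(M_n(X+n)\big)\prod_{m=1}^n\frac{\det(1+(X+Y)/m)}{\det(1+X/m)} .\tag{2.3}$$

Put $\Pi_n=\prod_{m=1}^n(1+Y/m)$, which is $O(n^{1/4})$. Euler's Beta integral reads
$$n\int_0^1(1-z)^Yz^{n-1}dz=\Pi_n^{-1}.$$
On $(0,1)$ we have $H_0=\Phi(1-z)^Y+O((1-z)^{1/2})$, so $nM_n=\Phi\Pi_n^{-1}+O(n^{-1/2})$. Thus $\det(nM_n)\det\Pi_n\to\det\Phi=1$. Letting $n\to\infty$ in (2.3) gives (2.2). ∎

### 2.2. Invariant distributions

**Lemma 3.** *Let $a$ be invariant, and let $w(x,y)$ be a Lie series.*

*(a) Suppose $w$ has no linear term, and put $F=e^{\operatorname{ad}w}x$. Then*
$$\langle\psi(x,y)\rangle=\big\langle\psi(F,y)\det(\partial F/\partial x)\big\rangle\quad\text{for all }\psi .$$

*(b) If $(a,b,\phi)$ is admissible, then $\langle\phi(e^{\operatorname{ad}w}(x+y))\rangle=\langle\phi(x+y)\rangle$.*

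*Proof.* Choose a basis $e_j$ of $\mathfrak h$, and let $\xi_j$ be the vector field $x\mapsto[e_j,x]$. Invariance of $a$ gives $\langle\xi_j\psi\rangle=0$, and $\operatorname{div}\xi_j=\operatorname{tr}\operatorname{ad}e_j$. So for any vector field of the form $\eta=[v(x,y),x]=\sum v^j\xi_j$,
$$\langle\operatorname{div}(\psi\eta)\rangle=\langle\psi\operatorname{tr}\operatorname{ad}v\rangle .\tag{2.4}$$

(a) Treat $y$ as a parameter. The family $F_s(x)=e^{s\operatorname{ad}w}x$ is the flow of a time-dependent field $\eta_s$ of this form, with $v=w(F_s^{-1}x,y)$. Here $\operatorname{tr}\operatorname{ad}v=0$, because $v$ is a series of brackets. A density $\psi_s$ transported by the flow satisfies $\partial_s\psi_s=-\operatorname{div}(\psi_s\eta_s)$. By (2.4), $\langle\psi_s\rangle$ is constant. Taking $\psi_1=\psi$ proves (a).

(b) This is clear if $\phi$ is invariant, so suppose $b$ is invariant. Taking $v=x$ in (2.4) gives $\langle\psi\operatorname{tr}\operatorname{ad}x\rangle=0$ for all $\psi$. The same holds for $y$, and hence for $w$.

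Let $\hat\xi_j$ generate the diagonal action on $(x,y)$, and put $\phi_s=\phi(e^{s\operatorname{ad}w}(x+y))$. Lie series are equivariant, so
$$\partial_s\phi_s=\sum_jw^j\hat\xi_j\phi_s=\sum_j\hat\xi_j(w^j\phi_s)+\phi_s\operatorname{tr}\operatorname{ad}w .$$
Both terms are killed by $a\otimes b$, so $\langle\phi_s\rangle$ is constant. ∎

### 2.3. Proof of Proposition 1

First take $q_\pm(u)=g(\pm u/2\pi i)$, with corresponding functions $\rho_\pm$. These series satisfy the hypothesis by Euler's product for the sine.

Replace $(x,y)$ by $(x/\kappa,y/\kappa)$ in Lemma 2. We obtain a map $F$ as in Lemma 3(a), and a Lie series $w$, with
$$Z(F,y)=e^{\operatorname{ad}w}(x+y),\qquad \det\frac{\partial F}{\partial x}=\frac{\rho_\pm(x+y)}{\rho_\pm(x)\rho_\pm(y)} .$$
Since $\rho_\pm$ is invariant, the two parts of Lemma 3 give
$$\langle\rho_\pm(x)\rho_\pm(y)\phi(Z(x,y))\rangle=\langle(\rho_\pm\phi)(e^{\operatorname{ad}w}(x+y))\rangle=\langle(\rho_\pm\phi)(x+y)\rangle .$$
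So (2.1) holds for both $\rho_+$ and $\rho_-$.

Now put $p_n(x)=\operatorname{tr}(\operatorname{ad}x)^n$. A general $\rho$ has the form $\rho_-e^p$ with $p=\sum_{n\text{ odd}}c_np_n$. Write $\check p=p(x)+p(y)-p(x+y)$.

Consider the algebra of power series in the functions $p_n(x),p_n(y),p_n(x+y)$, for $n\geq1$. Let $\mathcal N$ consist of its elements $\psi$ such that $\langle\psi(x,y)\,\phi(x+y)\rangle=0$ for all admissible triples. Admissibility is preserved by multiplying any entry by an invariant function, and by taking homogeneous components. Hence $\mathcal N$ is a closed homogeneous ideal.

Apply (2.1) for $\rho_-$ to the triple $(\iota_{e^p}a,\iota_{e^p}b,\phi)$. This shows that the left side of (2.1) for $\rho=\rho_-e^p$ equals $\langle e^{\check p}\,(\rho\phi)(x+y)\rangle$. So (2.1) holds for $\rho$ exactly when $e^{\check p}-1\in\mathcal N$, that is, when $\check p\in\mathcal N$.

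We know this for
$$p=\log(\rho_+/\rho_-)=\sum_{n\ge3\text{ odd}}\frac{2\zeta(n)}{n(2\pi i)^n}\,p_n .$$
All these coefficients are nonzero, so homogeneity gives $\check p_n\in\mathcal N$ for odd $n\ge3$. Also $\check p_1=0$. Thus (2.1) holds for every $\rho$. ∎

## 3. Transferring identities to dg vector bundles

Fix finitely many symbols $t_1,\dots,t_r$, each with prescribed numbers of upper and lower indices. A *diagram* is a formal product of symbols in which some upper indices are contracted with lower ones and the free indices are ordered. A *tensor expression* is a finite $\mathbb C$-linear combination of diagrams of the same type.

An expression can be evaluated on tensors over a free module of finite rank. It can also be evaluated on degree-zero tensors over a graded vector bundle, where traces become supertraces.

**Lemma 4.** *Let $\sigma,\varrho_1,\dots,\varrho_l$ be tensor expressions. Assume that each $\varrho_j$ is homogeneous in the symbols, and that the free indices of $\sigma$ are all upper or all lower. Suppose that*
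$$\varrho_1(t)=\dots=\varrho_l(t)=0\ \Longrightarrow\ \sigma(t)=0$$
*for tensors on $k^N$, for every $N$ and every commutative $\mathbb C$-algebra $k$. If $t_1,\dots,t_r$ are closed degree-zero tensors on a dg vector bundle and every $\varrho_j(t)$ is exact, then $\sigma(t)$ is exact.*

*Proof.* Take for $k$ the polynomial ring in the entries of generic tensors on $\mathbb C^N$, modulo the entries of the $\varrho_j$. The hypothesis gives a polynomial identity
$$\sigma(t)=\sum_jF_j(t,\varrho_j(t)),\tag{3.1}$$
where $F_j$ is linear in its last argument. By homogeneity we may take its degree in $t$ to be at most $\deg\sigma$.

Averaging over the unitary group makes each $F_j$ equivariant under $GL_N$. By the first fundamental theorem of invariant theory, $F_j$ is then a tensor expression. No uncontracted Kronecker delta occurs, by the assumption on the free indices.

The number of edges and free legs of the diagrams in (3.1) is bounded independently of $N$. Choose $N$ above this bound. Distinct diagrams then give linearly independent polynomials: assigning different index values to all edges and legs yields a monomial from which the diagram can be read off.

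So (3.1) is an identity of diagrams, and it holds on every graded vector bundle. If $\varrho_j(t)=Qv_j$, then $\sigma(t)=Q\sum_jF_j(t,v_j)$. ∎

A tensor of nonzero degree that occurs linearly is also allowed. Multiply it by an adjoined constant of the opposite degree, and take the coefficient of that constant at the end.

## 4. Bijectivity, products and Connes' operator

On cohomology, $I$ and $J$ do not depend on $\nabla$. In this section we take $\nabla$ torsion-free.

### 4.1. Bijectivity

In a chart, let $V$ be the span of the coordinate vector fields. Then $(U,\delta)$ is $R$ tensored with the cobar complex of the symmetric coalgebra on $V$. By the standard Koszul computation, symmetrization identifies $S(V[-1])$ with the cohomology of that cobar complex.

A partition of unity therefore shows that $\mathrm{hkr}$ is split injective as a map of graded $R$-modules. It also gives an $R$-linear map $h$ on $U/S$ that lowers arity by one and satisfies $[\delta,h]=1$.

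The chain map $[\partial,h]=1+[Q,h]$ is $R$-linear, and it is invertible because $[Q,h]$ lowers arity. So $(U/S,\partial)$ is $R$-linearly contractible. It follows that $\mathrm{hkr}$ and its transpose are quasi-isomorphisms. Since $\rho$ is closed and invertible, so are $I$ and $J$.

The same argument applies to unnormalized cochains. The inclusion of normalized cochains and its transpose are thus quasi-isomorphisms, and they identify the two versions of the calculus.

### 4.2. The Atiyah bracket

The Hessian $\nabla^2(X,Y)=X\circ Y-\nabla_XY\in\mathcal D_+$ is $R$-bilinear and symmetric. After adjoining graded constants, it suffices to compute with $X,Y$ of degree zero. The Leibniz rule and the definition of $\mathrm{At}$ give
$$\delta\big(\nabla^2(X,Y)\big)=\pm(X\otimes Y+Y\otimes X),\qquad (Q\nabla^2)(X,Y)=-\mathrm{At}(X,Y).$$
In particular $\mathrm{At}$ is symmetric. After the shift it is a closed, skew, degree-zero bracket on $\mathfrak g$.

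Put $\beta=\varepsilon\,\mathrm{At}$. For the appropriate universal sign $\varepsilon$, the two formulas say that $\pm\nabla^2$ is an $R$-linear null-homotopy of the map
$$\mathfrak g\otimes\mathfrak g\to U,\qquad X\otimes Y\mapsto X\cup Y-(-1)^{|X||Y|}Y\cup X-\beta(X,Y).\tag{4.1}$$

Any tensor can be rewritten as a sum of symmetric tensors by repeatedly exchanging adjacent factors and adding the corresponding bracket term. Fix such a procedure in each arity. Applied to the tensor product of two symmetric tensors $a,b$, it defines $a\star b$, whose components are tensor expressions in $\beta,a,b$.

For an actual Lie algebra, this is the product $\star$ of §2, by the Poincaré–Birkhoff–Witt theorem. In $U$, each exchange changes the result by a map that contains (4.1) as a factor. Hence
$$\mathrm{hkr}(a)\cup\mathrm{hkr}(b)\ \simeq\ \mathrm{hkr}(a\star b),\tag{4.2}$$
meaning that these two maps $S\otimes_RS\to U$ are $R$-linearly homotopic.

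Next, every closed tensor $t$ on $\mathfrak g$ is invariant up to an exact term, because
$$\mathrm{At}\cdot t=[Q,\nabla]t=Q(\nabla t).\tag{4.3}$$
For $t=\beta$, this says that the Jacobiator of $\beta$ is exact.

Finally, the shift from $T$ to $\mathfrak g$ reverses the sign of supertraces. So $\rho=\operatorname{Ber}\chi(\mathrm{At})$ is the value on $(\mathfrak g,\beta)$ of
$$\det q(\operatorname{ad})=\exp\operatorname{tr}\log q(\operatorname{ad}),\qquad q(u)=1/\chi(\varepsilon u).$$
This $q$ satisfies the hypothesis of Proposition 1 for either value of $\varepsilon$.

### 4.3. Proof of (1) and (2)

Let $a\in S^m\mathfrak g$ and $b\in S^n\mathfrak g$ be cocycles. Apply Lemma 4 to the symbols $\beta,a,b$. The relations are skew-symmetry and the Jacobi identity for $\beta$, and symmetry and invariance for $a$ and $b$. Take for $\sigma$ each component of
$$e(a,b)=\iota_\rho a\star\iota_\rho b-\iota_\rho(ab).$$
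Proposition 1, with $\phi$ arbitrary, supplies the hypothesis of the lemma. The relations hold up to exact terms by (4.3). So $e(a,b)$ is exact, and (4.2) gives (1).

Now let $\zeta\in C$ be a cycle, and put $\phi=\zeta\circ\mathrm{hkr}$. Up to the same Koszul sign, $J(i_{Ia}\zeta)$ and $i_aJ\zeta$ are the functionals
$$b\mapsto\zeta(Ia\cup Ib)\qquad\text{and}\qquad b\mapsto\zeta(I(ab)).$$
By (4.2), their difference is cohomologous to the form $b\mapsto\phi(e(a,b))$.

The restriction of this form to $S^n\mathfrak g$ is a tensor expression in $\beta$, $a$ and finitely many components of $\phi$, all of which are closed. Apply Lemma 4 again, now using the case of Proposition 1 in which $a$ and $\phi$ are invariant. Each restriction is exact. Since $\Omega$ is the product of the complexes $(S^n\mathfrak g)^\vee$, this proves (2).

### 4.4. Proof of (3)

The chain $B(f_0\otimes\dots\otimes f_p)$ has $p+1$ terms, and $\mathrm{hhkr}$ sends each of them to $df_0\cdots df_p/(p+1)!$. So $\mathrm{hhkr}\circ B=d\circ\mathrm{hhkr}$.

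Let $F_\nabla$ be the curvature of $\nabla$. The superconnection $d^\nabla+Q$ has square $\mathrm{At}+F_\nabla$. The Bianchi identity gives $(d+Q)\operatorname{str}(\mathrm{At}+F_\nabla)^n=0$, whose $(n+1)$-form component is
$$d\operatorname{str}(\mathrm{At}^n)=-n\,Q\operatorname{str}(\mathrm{At}^{n-1}F_\nabla).$$
Therefore $d\rho=\rho\,d\log\rho=Q\eta$ for some form $\eta$, and
$$dJ-JB=(Q\eta)\wedge\mathrm{hhkr}.\tag{4.4}$$
The right side has the null-homotopy $\eta\wedge\mathrm{hhkr}$. This proves (3).

## 5. The bracket

### 5.1. The case of an invariant volume form

We recall the identity that makes Hochschild theory a calculus. It is due to Rinehart and to Gelfand–Daletskii–Tsygan; see [T, §2.4] and [Ge]. For cocycles $D,E\in U$,
$$[[B,i_D],i_E]=\pm\, i_{[D,E]}+[\partial,K].\tag{5.1}$$
Here $K=\pm[K_D,i_E]\pm K_{D,E}$, where $K_D$ and $K_{D,E}$ send $f_0\otimes\dots\otimes f_p$ to finite sums of the respective forms
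$$\sum\pm\,1\otimes f_{j+1}\otimes\dots\otimes f_0\otimes\dots\otimes D(\dots)\otimes\dots\otimes f_j,$$
$$\sum\pm\,D(f_{j+1},\dots,f_0,\dots,E(\dots),\dots)\otimes\dots\otimes f_j .$$
We need only that these formulas are polydifferential. For polyvector fields and forms, (5.1) holds with $d$ in place of $B$, the same sign, and $K=0$.

Suppose the Berezinian bundle of $\mathcal M$ has a $Q$-invariant trivialization $\mu$, so that $\operatorname{div}_\mu Q=0$. Write $\equiv$ for equality, locally, modulo the divergence of a vector field that depends polydifferentially on $f_0,\dots,f_p$.

Integration by parts removes all derivatives from $f_0$. Thus every polydifferential expression in $f_0,\dots,f_p$ is $\equiv f_0E(f_1,\dots,f_p)$ for some $E$. This $E$ is unique, because in a chart the ring $\mathcal D$ of differential operators is $R\oplus\sum_j\frac{\partial}{\partial x_j}\circ\mathcal D$.

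Consequently every operator $P$ in (5.1) has a formal adjoint $P^\dagger$ on $U$, defined by
$$(P\zeta)(E)\equiv(-1)^{|P||\zeta|}\zeta(P^\dagger E),\qquad \zeta=f_0\otimes\dots\otimes f_p .$$
The same construction applies to operators involving $\Omega$ and $S$. Taking adjoints reverses compositions. We have
$$i_D^\dagger=D\cup(-),\qquad i_a^\dagger=a\cdot(-),\qquad J^\dagger=I.$$
The adjoints of the differentials of $C$ and $\Omega$ are $-\partial$ and $-Q$. This is where invariance of $\mu$ is used: it gives $Q(f)=\pm\operatorname{div}_\mu(fQ)$.

Write $\Delta$ for both $B^\dagger$ on $U$ and $d^\dagger$ on $S$. These operators anticommute with the differentials. Take the adjoint of (5.1) and apply it to the cocycle $1$. In $H(U)$ we obtain
$$[D,E]=\pm\big[[\Delta,D\cup(-)],\,E\cup(-)\big](1).\tag{5.2}$$
The same formula, with the same sign, holds in $S$ at the chain level.

The adjoint of (4.4) is $I\Delta-\Delta I=\pm\,\mathrm{hkr}\circ\iota_{Q\eta}$, which vanishes on cohomology. So $I$ preserves $\Delta$. It also preserves the unit and, by (1), the product. By (5.2) it preserves the bracket.

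### 5.2. Reduction to that case

Let $\mathcal M$ be arbitrary. Let $\mathcal L$ be its Berezinian line bundle, placed in degree zero, with $Q$ acting by the Lie derivative. Define a dg manifold $\pi:\widetilde{\mathcal M}\to\mathcal M$ by
$$\widetilde R=R\oplus\mathcal L[-1].$$
Locally we have added one odd coordinate $t$, corresponding to the generator $[dx]$ of $\mathcal L$, and
$$\widetilde Q=Q+(\operatorname{div}_{[dx]}Q)\,t\partial_t .$$

Under a change of the coordinates $x$, both $[dx]$ and $t$ are multiplied by the Berezinian of the Jacobian matrix. Since $t$ is odd, these factors cancel in $[dx\,dt]$, which is therefore a global volume form. It is $\widetilde Q$-invariant because $\operatorname{div}(t\partial_t)=-1$. By §5.1, the map $\widetilde I$ of $\widetilde{\mathcal M}$ preserves brackets on cohomology.

Give $t$ weight one. The complexes $\widetilde S$ and $\widetilde U$ are the direct sums of their weight spaces. Operators of weight zero preserve $R$, so restriction gives maps
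$$r:\widetilde S_0\to S,\qquad r:\widetilde U_0\to U .$$
They commute with differentials, brackets and $\mathrm{hkr}$. We need two further facts.

**The map $r:H(\widetilde S_0)\to H(S)$ is surjective.** Let $\theta\in\widetilde S_0$ be the Euler field $t\partial_t$. It is a cocycle of degree one, so $\theta^2=0$. A connection on $\mathcal L$ gives a multiplicative horizontal lift $a\mapsto a^h$ from $S$ to $\widetilde S_0$. Since $t^2=0$, we have $\widetilde S_0=S^h\oplus\theta S^h$, and hence an exact sequence of complexes
$$0\to\theta S^h\to\widetilde S_0\xrightarrow{\ r\ }S\to0,\qquad \theta S^h\cong S[-1].\tag{5.3}$$

If $a$ is a cocycle, then $\widetilde Q(a^h)\in\theta S^h$. So $\theta a^h$ is a cocycle, and so is $\Delta(\theta a^h)$, which again has weight zero. Since $[\theta,a^h]=0$ and $\Delta\theta=\pm1$, formula (5.2) gives
$$\Delta(\theta a^h)=\pm a^h-\theta\,\Delta(a^h).$$
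This cocycle restricts to $\pm a$, which proves surjectivity.

**We have $r\widetilde I=Ir$ on $H(\widetilde S_0)$.** The tangent bundle of $\widetilde{\mathcal M}$ is an extension of the dg bundle $\pi^*T$ by the odd dg line bundle $\pi^*\mathcal L^\vee[1]$. Split it using the connection on $\mathcal L$, and give it the direct sum of the pulled-back connections.

Its Atiyah cocycle is then block triangular. The diagonal blocks are $\pi^*\mathrm{At}$ and $\pi^*c$, where the one-form $c$ is the Atiyah cocycle of $\mathcal L^\vee$. With this choice $\widetilde\rho=\pi^*(\rho/\chi(c))$. Thus $\widetilde I$ preserves weights, and
$$r\widetilde I=I\circ\chi(\iota_c)^{-1}\circ r .$$

It remains to show that $\iota_c$ vanishes on $H(S)$. We have
$$\widetilde Q(a^h)-(Qa)^h=\pm\,\theta\,(\iota_ca)^h .$$
Indeed, both sides are derivations in $a$ that vanish on functions, and they agree on vector fields by the definition of $c$. So $\pm\iota_c$ is the connecting homomorphism of (5.3). It vanishes by the surjectivity just proved.

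**Proof of (4).** Given $a,b\in H(S)$, choose lifts $\tilde a,\tilde b\in H(\widetilde S_0)$. The identity $\widetilde I[\tilde a,\tilde b]=[\widetilde I\tilde a,\widetilde I\tilde b]$ holds in $H(\widetilde U)$, and hence in its direct summand $H(\widetilde U_0)$. Applying $r$ gives $I[a,b]=[Ia,Ib]$. This completes the proof of the Theorem. ∎

## References

- [AET] A. Alekseev, B. Enriquez, C. Torossian, *Drinfeld associators, braid groups and explicit solutions of the Kashiwara–Vergne equations*, arXiv:0903.4067.
- [CCN] J. Cheng, Z. Chen, D. Ni, *Hopf algebras arising from dg manifolds*, arXiv:1911.01388.
- [CRV] D. Calaque, C. Rossi, M. Van den Bergh, *Căldăraru's conjecture and Tsygan's formality*, arXiv:0904.4890.
- [CV] D. Calaque, M. Van den Bergh, *Hochschild cohomology and Atiyah classes*, arXiv:0708.2725.
- [DRW] V. Dolgushev, C. Rogers, T. Willwacher, *Kontsevich's graph complex, GRT, and the deformation complex of the sheaf of polyvector fields*, arXiv:1211.4230.
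- [Ge] E. Getzler, *Cartan homotopy formulas and the Gauss–Manin connection in cyclic homology*, Israel Math. Conf. Proc. 7 (1993).
- [Gi] V. Ginzburg, *Calabi–Yau algebras*, arXiv:math/0612139.
- [K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).
- [Ka] M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999).
- [KV] M. Kashiwara, M. Vergne, *The Campbell–Hausdorff formula and invariant hyperfunctions*, Invent. Math. 47 (1978).
- [LS] F. Loeser, C. Sabbah, *Équations aux différences finies et déterminants d'intégrales de fonctions multiformes*, Comment. Math. Helv. 66 (1991).
- [LSX] H.-Y. Liao, M. Stiénon, P. Xu, *Duflo–Kontsevich-type isomorphisms for Tamarkin–Tsygan calculi of dg manifolds*, arXiv:2608.07362.
- [LSX18] H.-Y. Liao, M. Stiénon, P. Xu, *Formality theorem for differential graded manifolds*, C. R. Math. 356 (2018).
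- [Ra] A. Ramadoss, *The big Chern classes and the Chern character*, Internat. J. Math. 19 (2008).
- [RW] J. Roberts, S. Willerton, *On the Rozansky–Witten weight systems*, Algebr. Geom. Topol. 10 (2010).
- [Sh] B. Shoikhet, *On the Duflo formula for $L_\infty$-algebras and Q-manifolds*, arXiv:math/9812009.
- [T] B. Tsygan, *Noncommutative calculus and operads*, arXiv:1210.5249.
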